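# Proton spin structure and quarks with an arbitrary mass spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

The covariant parton model connects the spin structure functions $g_1$ and $g_2$ when all quarks have the same effective mass and $Q^2$ is asymptotically large. We remove both conditions. For a single mass we obtain the exact transformation at finite $Q^2$. For an arbitrary, unknown mass spectrum no such transformation exists in the Bjorken limit, but we prove that the function $g_1(x,Q^2)$ still determines $g_2(x,Q^2)$. Explicit relations are obtained in which the quark mass is replaced by an operator that does not depend on the spectrum. For any spectrum and any quark spin state, the Burkhardt–Cottingham sum rule is exact, and the violation of the Wandzura–Wilczek relation obeys a sharp bound in terms of the longitudinal structure function. The spin functions of the valence quarks are expressed through their unpolarized structure functions without a mass parameter.

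## I. Introduction

Much of the interpretation of polarized deep inelastic scattering rests on the Wandzura–Wilczek (WW) relation [1] and on the Burkhardt–Cottingham (BC) [2] and Efremov–Leader–Teryaev (ELT) [3] sum rules. A deviation from the WW relation can come from quark–gluon correlations or from quark masses [4,5]. The mass contribution can be studied in the covariant parton model, where the quarks are quasifree and their intrinsic motion is treated exactly [6,7].

Závada [8] showed that in this model $g_1$ and $g_2$ are connected by an integral transformation, which reduces to the WW relation for massless quarks. He also calculated both functions from the valence distributions. His derivation requires $Q^2\gg4M^2x^2$ and one fixed effective mass. An effective mass can be expected to fluctuate, and a model with a mass spectrum had been proposed in [9]. It is pointed out in [8] that the simple transformations are lost in that case.

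The model has since been extended to transversity and transverse momentum dependent distributions [10], to mixed spin states [11] and to quasi-distributions [12], with a definite mass for each quark. For massless quarks it was solved at finite $Q^2$ in [13,14]. That solution reproduces the target mass corrections of the twist-two operators [15–17], which preserve the WW relation. To our knowledge, neither a relation between the full functions $g_1$ and $g_2$ nor a sharp bound on the WW violation has been given for an arbitrary spectrum.

Here we obtain both. The idea is that the $Q^2$ dependence, which is discarded in the Bjorken limit, carries the missing information on the masses. Section II defines the model. Section III gives the exact relations for one mass, the relations for a spectrum, and the bound. Section IV treats the valence quarks, and Sec. V summarizes the results and their limitations. The proofs are in the Appendices.

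## II. Structure functions and quark distributions

We work in the rest frame of a spin-1/2 target and set its mass $M=1$. The photon has momentum $q=\nu(1,-r,0,0)$, where

$$r^2=1+\gamma^2,\qquad \gamma^2=\frac{4x^2}{Q^2}=\frac{2x}{\nu}. \tag{1}$$

We assume $Q^2>1$ throughout. The derivatives $\partial_x,\partial_r$ refer to the independent variables $(x,r)$.

A quark has energy $E$, momentum $\mathbf p=k\mathbf n$ with $|\mathbf n|=1$, and mass $m=\sqrt{E^2-k^2}$, which it keeps in the scattering. We call a pair $(E,k)$ a *shell*. The allowed shells satisfy $E>0$, $0\le k\le E$ and $E+k\le1$. The last condition says that the light-cone fraction does not exceed one.

Let $2E\,d\omega(E,k)$ be the number of quarks and antiquarks in an element of shells, weighted by their squared charges. The positive measure $\omega$ does not depend on $Q^2$ and satisfies $\int E\,d\omega<\infty$. The masses may be discrete or continuous, and may be correlated with the momenta in any way. We write

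$$\langle X\rangle=\int d\omega\oint\frac{d\mathbf n}{4\pi}\,X\,\delta(E+rp_1-x)=\int d\omega\,K_{E,k}\,X,\qquad K_{E,k}=\frac{\theta(rk-|x-E|)}{2kr}. \tag{2}$$

In the last integral $p_1=(x-E)/r$ and $p_T^2=k^2-p_1^2$. For static quarks $K_{E,0}=\delta(x-E)$. If static quarks are present, we assume that their mass distribution has a density. The structure functions are then locally integrable for $x>0$. Pointwise statements are meant almost everywhere, and derivatives in the sense of distributions.

Let $\mathbf S$ be the target polarization. By rotational invariance and parity, the quark polarization in its own rest frame is

$$\mathbf s=\alpha\,(\mathbf n\cdot\mathbf S)\,\mathbf n+\beta\,[\mathbf S-(\mathbf n\cdot\mathbf S)\,\mathbf n], \tag{3}$$

where $\alpha,\beta$ are functions of the shell and $\alpha=\beta$ at $k=0$. They correspond to the two polarized amplitudes of [11,14]. The model of [8] has $\alpha=\beta$ on every shell. We call this the *aligned* state.

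To find the allowed values, quantize both spins along $\mathbf n$ and consider the states obtained by removing a quark of spin $\lambda$ from a target of spin $\Lambda$. Their squared norms are proportional to $(1\pm\alpha)/2$ for $\lambda=\pm\Lambda$. On the same scale, the overlap of the two states with $\lambda=\Lambda$ is $\beta$. Positivity therefore requires

$$\alpha\le1,\qquad 2|\beta|\le1+\alpha . \tag{4}$$

This is the argument behind Soffer's inequality [18]. The region (4) is the triangle with vertices $(1,1)$, $(1,-1)$ and $(-1,0)$.

Let $a^\mu$ be $m$ times the spin four-vector. Boosting (3) gives

$$a^0=\alpha\,\mathbf p\cdot\mathbf S,\qquad \mathbf a=m\beta\,\mathbf S+c\,(\mathbf p\cdot\mathbf S)\,\mathbf p,\qquad c=\frac{E\alpha-m\beta}{k^2}. \tag{5}$$

These formulas also cover $m=0$. On aligned shells, including static ones, $c=\alpha/(E+m)$.

With $\tilde p=p+q/2$, the quark tensor is proportional to

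$$2\tilde p_\mu\tilde p_\nu-\tfrac12(Q^2g_{\mu\nu}+q_\mu q_\nu)+i\epsilon_{\mu\nu\rho\sigma}q^\rho a^\sigma .$$

Its transverse and longitudinal projections are $Q^2/2+p_T^2$ and $2(m^2+p_T^2)$. Hence

$$F_1=x\Big\langle1+\frac{2p_T^2}{Q^2}\Big\rangle,\qquad F_L\equiv r^2F_2-2xF_1=2\gamma^2\langle m^2+p_T^2\rangle . \tag{6}$$

Put $g_T=g_1+g_2$ and $g_\parallel=g_1-\gamma^2g_2=g_T-r^2g_2$. The antisymmetric part gives $\langle a^\sigma\rangle=g_TS^\sigma-g_2(S\cdot q)P^\sigma/\nu$ up to a multiple of $q^\sigma$, where $P$ is the target momentum. Thus $g_T=\langle\mathbf a\cdot\mathbf S\rangle$ for transverse $\mathbf S$, and $g_\parallel=\langle ra^0+a^1\rangle$ for $\mathbf S=(1,0,0)$. It follows that

$$g_T=\langle m\beta\rangle+z,\qquad g_\parallel=xV-2z;\qquad V=\langle\alpha\rangle,\quad z=\tfrac12\langle c\,p_T^2\rangle . \tag{7}$$

For the aligned state with one mass, these are Eqs. (1) and (2) of [8], with $\alpha\,d\omega=H\,d^3p/2p_0$.

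At finite $Q^2$ the support of these functions can extend beyond $x=1$. This is the usual threshold problem of target mass corrections [14], and all our integrals run over the full support. If $E+k$ stays below a constant smaller than one, the functions vanish for $x\ge1$ once $Q^2$ is large enough.

## III. Relations among the structure functions

We first construct the operator that replaces the quark mass. Let $If(x,r)=\int_x^\infty f(y,r)\,dy$, and define

$$\hat E=x-rI\partial_r,\qquad \hat Z=\frac1rI^2\partial_r,\qquad \hat k^2=I^2\partial_r^2+2\hat Z,\qquad \hat m^2=\hat E^2-\hat k^2 . \tag{8}$$

The integration at fixed $r$ runs toward larger values of both $x$ and $Q^2$.

**Proposition 1.** *For every shell,*

$$\hat EK_{E,k}=EK_{E,k},\qquad \hat k^2K_{E,k}=k^2K_{E,k},\qquad \hat m^2K_{E,k}=m^2K_{E,k},\qquad \hat ZK_{E,k}=\tfrac12p_T^2K_{E,k}. \tag{9}$$

The proof is in Appendix A. Now set

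$$\hat m^{\pm1}=\sum_{n=0}^\infty\binom{\pm1/2}{n}(\hat m^2-1)^n,\qquad (\hat E+\hat m)^{-1}=\frac12\sum_{n=0}^\infty\Big(1-\frac{\hat E+\hat m}{2}\Big)^n . \tag{10}$$

Consider a superposition $\int d\sigma\,K_{E,k}$, where the signed measure $\sigma$ is finite on each set $E\ge\epsilon>0$. By (9), the operators (10) multiply $\sigma$ by $m$, $1/m$ and $1/(E+m)$, respectively. The series converge for the following reasons.

- The series for $m$ converges uniformly on $0\le m\le1$.
- The series for $1/m$ has nonnegative terms, so dominated convergence applies whenever $|\sigma|/m$ is finite on the sets $E\ge\epsilon$.
- The last series converges uniformly on the shells contributing at a given $(x,r)$, since they have $E\ge x/(1+r)$.

None of the operators (8), (10) depends on the target.

### A. A single mass at finite $Q^2$

Through a given point $(x,Q^2)$ draw the curve

$$Q_y=Q\,\frac{y(x+m)}{x(y+m)},\qquad\text{equivalently}\qquad \gamma_y=\gamma\,\frac{y+m}{x+m},\qquad y\ge x, \tag{11}$$

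and put $\Lambda(y)=y+m\gamma_y^2$.

**Proposition 2.** *For aligned quarks of a single mass $m$,*

$$(x-m)g_1+(x+m\gamma^2)g_2=-\frac{x+2m}{x+m}\int_x^\infty g_2(y,Q_y^2)\,dy, \tag{12}$$

$$g_2=-\frac{x-m}{\Lambda(x)}\,g_1+\frac{x+2m}{(x+m)^2\sqrt{\Lambda(x)}}\int_x^\infty\frac{y^2-m^2}{\Lambda(y)^{3/2}}\exp\Big(-\frac32\int_x^y\frac{dt}{\Lambda(t)}\Big)\,g_1(y,Q_y^2)\,dy . \tag{13}$$

The proof is in Appendix B. For $\gamma\to0$ we have $\Lambda(y)=y$, and (12), (13) become the two transformations of [8]. For $m=0$ the curve has constant $Q^2$, and (13) is the WW relation with target mass corrections [14,16,17]. When both masses are kept, the integration runs along $Q(1+m/x)=\text{const}$.

### B. An arbitrary mass spectrum

In the Bjorken limit, $g_1$ cannot determine $g_2$ if the spectrum is unknown. Static quarks with a suitable spectrum reproduce the $g_1(x)$ of any massless system, but they have $g_2=0$ instead of the WW value. This ambiguity disappears when the $Q^2$ dependence is kept.

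**Proposition 3.** *Let the quarks be aligned and have an arbitrary mass spectrum.*

*(i) For any $Q_0^2$, however large, the function $g_1(x,Q^2)$ on $x>0$, $Q^2>Q_0^2$ determines the polarized distribution $\alpha\,d\omega$ of masses and momenta. In particular, it determines $g_2(x,Q^2)$.*

*(ii) If the spectrum has no component of exactly zero mass, then $g_2$ and $g_1=g_T-g_2$ are obtained from $g_T$ by*

$$r^2g_2=g_T+2z-x\,\hat m^{-1}(g_T-z),\qquad z=(\hat E+\hat m)^{-1}\hat Z\,\hat m^{-1}g_T . \tag{14}$$

Part (ii) is proved in Appendix C and part (i) in Appendix D. In (ii) the masses may accumulate at zero.

There is also a relation that allows massless quarks and tests the alignment itself. From $g_1$ and $g_2$ form

$$\mathcal A=I\Big(\partial_r+\frac2r\Big)\Big[x^2\,I\,\frac{\partial_rg_\parallel-2rg_2}{x^3}\Big],\qquad \mathcal B=\tfrac12\hat k^2(g_\parallel+2g_T)-\tfrac12(x+2I)\mathcal A . \tag{15}$$

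In Appendix C we show that, for any spectrum and any spin state,

$$\mathcal A=\langle k^2\alpha\rangle,\qquad \mathcal B=\langle k^2m\beta\rangle . \tag{16}$$

A superposition of shells vanishes identically only if its measure vanishes (Appendix D). Therefore the linear relation

$$\mathcal B=\hat m\,\mathcal A \tag{17}$$

between $g_1$ and $g_2$ holds *if and only if* $\alpha=\beta$ on $\omega$-almost every massive shell. On massless shells $\beta$ does not enter $g_1$ or $g_2$.

### C. Bound on the violation of the Wandzura–Wilczek relation

We now allow any spin state satisfying (4). Define

$$D(x,Q^2)=x\,g_T(x,Q^2)+\int_x^\infty g_2(y,Q^2)\,dy . \tag{18}$$

With $g_2^{WW}=-g_1+\int_x^\infty g_1\,dy/y$, a change in the order of integration gives, at fixed $Q^2$,

$$g_2-g_2^{WW}=\frac Dx-\int_x^\infty\frac{D}{y^2}\,dy . \tag{19}$$

From the unpolarized functions define

$$T=\int_x^\infty\frac{dy}{1+2y/\nu}\Big[F_1-\frac{\nu F_L}{4y^2}\Big]_{(y,\;Q^2=2\nu y)},\qquad N=\frac{F_L}{2\gamma^2}-T . \tag{20}$$

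This integral is taken at fixed energy transfer $\nu$.

**Proposition 4.** *For any mass spectrum, any spin state and any $Q^2>1$, one has $T=\langle p_T^2\rangle$ and $N=\langle m^2\rangle\ge0$. Moreover,*

$$D^2\le x\,N\,F_+,\qquad F_+=\tfrac12(F_1+g_\parallel)\le F_1, \tag{21}$$

$$\int_0^\infty g_2(x,Q^2)\,dx=0 . \tag{22}$$

*The bound (21) is sharp. For any $0<x<1$ and $Q^2>1$, and any values with $0<F_+\le F_1$ and $0<N<xF_+$, there is a sequence of targets that approaches these values and approaches equality.*

The proof is in Appendix E. Equality holds at all $x$ and $Q^2$ for fully polarized static quarks, which have $F_+=F_1$ and $D=N=xF_1$.

In the Bjorken limit $D$ is the known term given by the mass times the transversity [4,5]. The connection of $F_L$ with transverse momentum and mass goes back to [19,13], and related Lorentz invariance identities are discussed in [20]. Proposition 4 eliminates both the masses and the transversity in favor of inclusive observables, with no expansion in $1/Q^2$.

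To compare with general positivity, introduce $A_1=g_\parallel/F_1$, $A_2=\gamma g_T/F_1$ and $R=F_L/2xF_1$. Then (21) reads

$$(A_2-A_2^0)^2\le(R-R^0)\,\frac{1+A_1}{2},\qquad A_2^0=-\frac{\gamma}{xF_1}\int_x^\infty g_2\,dy,\qquad R^0=\frac{\gamma^2T}{xF_1}\ge0 . \tag{23}$$

The model-independent Soffer–Teryaev bound [21] is $A_2^2\le R(1+A_1)/2$. For quasifree quarks, (23) gives an interval of smaller width, centered at the value for which $D=0$. It shrinks to a point when $R=R^0$. So if the unpolarized functions satisfy $R=R^0$ for all $x>x_1$, the WW relation holds there, whatever the spin state.

Multiplying (18) by $x^{n-1}$ and integrating gives, for every $n>0$,

$$\Big|\int_0^\infty x^n\Big[\frac n{n+1}g_1+g_2\Big]dx\Big|\le\frac n{n+1}\int_0^\infty x^{n-1/2}\sqrt{NF_+}\,dx . \tag{24}$$

In [8] the left side was shown to vanish for massless quarks in the Bjorken limit. Relation (24) bounds the correction to all of these sum rules, including those of ELT ($n=1$) and WW ($n=2,4,\dots$).

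## IV. Valence quarks

Assume, as in [8], that only the valence quarks are polarized and that they are aligned with the $SU(6)$ values $\alpha_u=2/3$ and $\alpha_d=-1/3$. Both values satisfy (4). The two flavors may have different, unknown mass spectra.

Let $F_1^q$ and $F_L^q$ be the contributions of the valence flavor $q$, including its squared charge. Let $T_q$ and $N_q$ be calculated from them by (20). By (6) and Proposition 4,

$$U_q\equiv\langle1\rangle_q=\frac{F_1^q}{x}-\frac{2T_q}{Q^2},\qquad V=\tfrac23U_u-\tfrac13U_d . \tag{25}$$

Relations (7) and (9) give $z=\hat Z(\hat E+\hat m)^{-1}V$, and hence

$$g_2=\frac1{r^2}\Big[\hat m-x+3\hat Z(\hat E+\hat m)^{-1}\Big]V,\qquad g_1=\Big[\hat m+\hat Z(\hat E+\hat m)^{-1}\Big]V-g_2 . \tag{26}$$

These formulas extend the valence prediction of [8] to finite $Q^2$ and to any spectrum. They contain no mass parameter.

One consequence needs no operator series. From (7), $g_\parallel+2g_T=xV+2\sum_q\alpha_q\langle m\rangle_q$. The Cauchy–Schwarz inequality gives $0\le\langle m\rangle_q\le\sqrt{U_qN_q}$. Therefore

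$$-\tfrac23\sqrt{U_dN_d}\;\le\;3g_1+(2-\gamma^2)g_2-xV\;\le\;\tfrac43\sqrt{U_uN_u}. \tag{27}$$

A violation of (27) could not be removed by any choice of effective masses.

## V. Summary and conclusion

We have studied the covariant parton model without the assumptions of a fixed quark mass and of asymptotic $Q^2$.

(1) For a single mass, the transformations of [8] have the exact extensions (12) and (13).

(2) For aligned quarks with any spectrum, $g_1(x,Q^2)$ determines the polarized distribution and hence $g_2(x,Q^2)$. The explicit relations (14) and (17) do not depend on the spectrum, and (17) characterizes the aligned state. The valence spin functions follow from the unpolarized ones by (26).

(3) For any spectrum and any spin state, the BC sum rule is exact and the WW violation obeys the sharp bound (21). This bound also controls the ELT and WW sum rules.

These are statements about quasifree quarks. Radiative corrections, including the perturbative part of $F_L$, are not included, and we have made no comparison with data. If the spectrum is allowed to vary with $Q^2$, as in [9], then (21) with $N$ read as $\langle m^2\rangle$ and (22) remain true at each $Q^2$. The relations that connect different values of $Q^2$ then need not hold.

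For a general spectrum we have proved that the map from $g_1$ to $g_2$ exists, but our closed formula (14) starts from $g_T$. The series (10) contain derivatives of all orders, and we make no claim about their numerical stability. The bound (21) involves only single integrals of structure functions, so it is the result best suited to a test of the quasifree picture.

## Appendix A: Proof of the relations (9)

Let $\phi$ be a function of the shell. Differentiating the $\delta$ function in (2) gives $\partial_r\langle\phi p_1^j\rangle=-\partial_x\langle\phi p_1^{j+1}\rangle$. All these functions vanish at large $x$, so

$$\langle\phi p_1\rangle=I\partial_r\langle\phi\rangle,\qquad \langle\phi p_1^2\rangle=I^2\partial_r^2\langle\phi\rangle . \tag{A1}$$

For a shell with $k>0$, the function $rK_{E,k}\,p_T^2=(k^2-p_1^2)_+/2k$ is continuous. Since $\partial_xp_1=1/r$ and $\partial_rp_1=-p_1/r$,

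$$\partial_x\big(r\langle\phi p_T^2\rangle\big)=-2\langle\phi p_1\rangle,\qquad \partial_r\big(r\langle\phi p_T^2\rangle\big)=2\langle\phi p_1^2\rangle . \tag{A2}$$

For $k=0$ both sides vanish. The first equations of (A1) and (A2) give $\langle\phi p_T^2\rangle=2\hat Z\langle\phi\rangle$. The other relations in (9) follow from $E=x-rp_1$, $k^2=p_1^2+p_T^2$ and $m^2=E^2-k^2$.

We record two identities for a single shell. Using $m\beta=E\alpha-ck^2$ in (7), and taking $\phi=c$ in (A2), we find

$$r^2g_2=z-\langle\alpha rp_1+cp_1^2\rangle,\qquad r\partial_xz=-\langle cp_1\rangle,\qquad z+r\partial_rz=\langle cp_1^2\rangle . \tag{A3}$$

Together with (A1) this gives

$$rg_2=-\partial_r(z+IV). \tag{A4}$$

At fixed $Q^2$ we have $d/dx=\partial_x+(\gamma^2/xr)\partial_r$. Hence (A3) gives $r^2\,d(xz)/dx=z-\langle cErp_1+cp_1^2\rangle$, and so

$$g_2=\frac{d(xz)}{dx}\Big|_{Q^2}-\frac1r\langle(\alpha-cE)p_1\rangle . \tag{A5}$$

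Finally, we justify summing over shells under the integrals used below. These run toward increasing $y$ along curves of fixed $r$, fixed $Q^2$ or fixed $\nu$, or along (11). On each curve $0\le dr/dy\le2/Q$, where $Q$ is the value at the initial point. Since $k\le1/2$, the functions $y-E\pm kr$ increase with slope at least $1-1/Q>0$. A shell therefore contributes on a single interval, and these intervals lie in a common bounded set.

On such an interval $dp_1/dy\ge(1-1/Q)/r$, so $\int K_{E,k}\,dy$ is bounded uniformly in the shell. By (4) we have $|c|k^2\le2E$. The factors multiplying $K_{E,k}$ in (6) and (7) are then bounded by a constant times $E$. As $\int E\,d\omega<\infty$, Fubini's theorem applies.

## Appendix B: Proof of the relations (12), (13)

For aligned quarks $\alpha-cE=mc$. By (A3), the last term of (A5) equals $m\partial_xz$, so

$$g_2=z+(x+m)\partial_xz+\frac{\gamma^2}{r}\partial_rz .$$

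Along the curve (11), $dr/dy=\gamma_y^2/[r(y+m)]$. The right side is therefore the derivative of $G=(y+m)z$ along the curve. Since $G$ vanishes at large $y$, we get $G(x)=-\int_x^\infty g_2\,dy$.

On the other hand, $g_T=mV+z$ and $g_\parallel=xV-2z$ give

$$(x+2m)z=xg_T-mg_\parallel=(x-m)g_1+(x+m\gamma^2)g_2 .$$

This proves (12). Along the curve, the same equation reads

$$\Lambda G'=\frac{y+2m}{y+m}\,G-(y-m)g_1 . \tag{B1}$$

Because $\Lambda'=1+2(\Lambda-y)/(y+m)$, the homogeneous equation has the solution

$$G_0(y)=\frac{\sqrt{\Lambda(y)}}{y+m}\exp\Big(\frac32\int_x^y\frac{dt}{\Lambda(t)}\Big).$$

The solution of (B1) that vanishes at large $y$ is

$$G(x)=G_0(x)\int_x^\infty\frac{(y-m)\,g_1}{\Lambda\,G_0}\,dy .$$

Inserting it into (B1) and using $G'=g_2$ gives (13).

## Appendix C: Proof of the relations (14), (16)

Take one aligned shell with $m>0$ and $k>0$. Label the shells of the same energy by their mass, and write $\Theta_m=kK_{E,k}=\theta(k-|p_1|)/2r$. By (9),

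$$\hat Z\Theta_m=\frac{(k^2-p_1^2)_+}{4r}=\int_m^Em'\,\Theta_{m'}\,dm' . \tag{C1}$$

Up to the common factor $c/k$, relations (7) become

$$V=(E+m)\Theta_m,\qquad z=\int_m^Em'\Theta_{m'}\,dm',\qquad g_T=m(E+m)\Theta_m+z .$$

Thus $g_T$ is itself a superposition of shells, and

$$\hat m^{-1}g_T=(E+m)\Theta_m+\int_m^E\Theta_{m'}\,dm' .$$

Applying (C1) once more gives

$$\hat Z\hat m^{-1}g_T=\int_m^Em'\,\big[(E+m)+(m'-m)\big]\,\Theta_{m'}\,dm'=(\hat E+\hat m)z . \tag{C2}$$

For a static shell both $\hat Z\hat m^{-1}g_T$ and $z$ vanish.

With the factor $c/k$ restored, the measures representing these functions have uniformly bounded total variation, because $|c|(E-m)\le1$. They are also carried by the same value of $E$. We may therefore sum over shells and use the series (10). This proves the formula for $z$ in (14). The formula for $g_2$ follows from $V=\hat m^{-1}(g_T-z)$ and $r^2g_2=g_T-xV+2z$.

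Now let the spin state be arbitrary, and put $Y=I\partial_rV$. From (7) and (A4),

$$\partial_rg_\parallel-2rg_2=(x+2I)\partial_rV=-x\partial_xY+2Y=-x^3\partial_x(Y/x^2).$$

Hence the square bracket in (15) equals $Y$, and

$$\mathcal A=I^2\Big(\partial_r^2+\frac2r\partial_r\Big)V=\hat k^2V=\langle k^2\alpha\rangle .$$

Next, $g_\parallel+2g_T=xV+2\langle m\beta\rangle$, and

$$\hat k^2(xV)=I^2(x\,\partial_x^2\mathcal A)=(x+2I)\mathcal A .$$

This gives $\mathcal B=\langle k^2m\beta\rangle$.

## Appendix D: Proof that $g_1$ determines $g_2$

We show that $g_1=0$ forces a second-order differential equation on the distribution, and that this equation has no nonzero solution with the required support. The first step uses the moment argument of Strichartz for the Radon transform [22]. Holmgren-type arguments were applied to weighted Radon transforms in [23].

We use two standard theorems for a linear differential equation with real-analytic coefficients (Ref. [24], Sec. 8.6).

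(a) Every distribution solution is real analytic in the region where the equation is elliptic.

(b) Suppose a distribution solution vanishes on one side of a $C^1$ hypersurface near a noncharacteristic point. Then it vanishes in a neighborhood of that point (Holmgren's theorem).

**Step 1: the transform.** In this Appendix $k$ takes both signs. Let $f$ be a distribution on the half-plane $E>0$, supported in $\Delta=\{|k|\le E,\ E+|k|\le1\}$. For $x>0$ put

$$\mathcal R[f]=\int f\,\theta(E+rk-x)\,dE\,dk .$$

Then

$$\mathcal R[\partial_Ef]=\partial_x\mathcal R[f],\qquad \mathcal R[\partial_kf]=r\partial_x\mathcal R[f],\qquad \partial_r\mathcal R[f]=-\partial_x\mathcal R[kf]. \tag{D1}$$

We claim that if $\mathcal R[f]=0$ for $Q^2>Q_0^2$, then $f=0$ in the region $E+k>0$.

Fix $x_1>0$. The domain $Q^2>Q_0^2$ contains a strip $x>x_1$, $1<r<r_1$. Let $\chi$ be any smooth function supported in $(x_1,\infty)$. For $1<r<r_1$,

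$$\int f\,\chi(E+rk)\,dE\,dk=\int\chi'\,\mathcal R[f]\,dx=0 .$$

The left side is smooth in $r$. Its $j$th derivative at $r=1$ gives $\int f\,k^j\chi^{(j)}(E+k)\,dE\,dk=0$. Here $\chi^{(j)}$ is again an arbitrary smooth function supported in $(x_1,\infty)$. On compact sets, finite sums of such products approximate every test function supported in $E+k>x_1$, together with its derivatives. This proves the claim.

For a shell function $\phi$, let $w_\phi$ be the distribution of $(E,p_1)$ weighted by $\phi$:

$$w_\phi(E,k)=\int d\omega(E',k')\,\phi\,\delta(E-E')\,\frac{\theta(k'-|k|)}{2k'},\qquad f_\phi=-\partial_kw_\phi . \tag{D2}$$

For $k'=0$ the last factor is $\delta(k)$. In the region $k>0$, $f_\phi$ is the measure $\phi\,d\omega/2k$. By (2) and (D1),

$$I\langle\phi\rangle=\mathcal R[w_\phi],\qquad r\langle\phi\rangle=\mathcal R[f_\phi].$$

In particular, $\langle\phi\rangle=0$ for $Q^2>Q_0^2$ implies $\phi\,d\omega=0$. This is the fact used for (17).

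**Step 2: the differential equation.** For aligned quarks $g_1$ is linear in the signed measure $\alpha\,d\omega$. By taking the difference of two targets, it suffices to show that $g_1=0$ implies $\alpha\,d\omega=0$.

Put $w=w_c$, where $c=\alpha/(E+m)$. From (A3), $rz=I\langle cp_1\rangle=\mathcal R[kw]$. Hence

$$rg_T=\mathcal R[f_{m\alpha}+kw].$$

Since $kw$ is odd in $k$, we can write $kw=-\partial_ku$ with $u$ supported in $\Delta$. Then (D1) gives $z+IV=\mathcal R[W]$, where

$$W=w_\alpha-\partial_Eu,\qquad \partial_kW=-f_\alpha+k\partial_Ew .$$

By (A4) and (D1), $rg_2=\mathcal R[k\partial_EW]$. If $g_1=g_T-g_2$ vanishes for $Q^2>Q_0^2$, Step 1 gives

$$f_{m\alpha}+kw=k\partial_EW\qquad(k>0).$$

In the open cone $\Omega=\{0<k<E\}$ the function $m$ is analytic. There $f_\alpha=-(E+m)\partial_kw$ and $f_{m\alpha}=mf_\alpha$. Dividing the last equation by $k$ and applying $\partial_k$, we obtain

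$$\partial_k\Big[\frac{m(E+m)}{k}\,\partial_kw-w\Big]+\partial_E\big[(E+m)\partial_kw+k\partial_Ew\big]=0\quad\text{in }\Omega . \tag{D3}$$

**Step 3: uniqueness.** Up to the positive factor $(E+m)/k$, the principal symbol of (D3) is

$$m\eta_k^2+k\eta_k\eta_E+(E-m)\eta_E^2 . \tag{D4}$$

Its discriminant is $(E-m)(E-3m)$. The equation is therefore elliptic in the connected cone $\Omega\cap\{E<3m\}$. By (a), $w$ is analytic there. It vanishes for $E>1$, so it vanishes in this whole cone.

Suppose $w$ does not vanish in all of $\Omega$. Let $m_*>0$ be the supremum of $m$ on its support in $\Omega$. This support is bounded and lies in $E\ge3m$, where $k\ge\sqrt8\,m$. The supremum is thus attained at a point of $\Omega$, and $w=0$ on the side $m>m_*$.

The conormal to the curve $m=m_*$ is $(\eta_E,\eta_k)=(E,-k)$. On it the symbol (D4) equals $m^2(E-m)>0$. By (b), $w$ vanishes near the chosen point, which is a contradiction. Hence $w=0$ in $\Omega$.

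By (D2), the measure $w$ vanishes for $k>E$ and gives no weight to the line $k=E$. So $w=0$ for all $k>0$. It follows that $\alpha\,d\omega=0$ on all moving shells, including the massless ones. Only static quarks remain. For them $g_1=x\langle\alpha\rangle$, so their contribution to $\alpha\,d\omega$ vanishes as well.

## Appendix E: Proof of the relations (20)–(22)

**The functions $T$ and $N$.** Put $t=\langle p_T^2\rangle$ and $L=F_L/2\gamma^2=\langle E^2-p_1^2\rangle$. With $E=x-rp_1$,

$$L=x^2\langle1\rangle-2xr\langle p_1\rangle+\gamma^2\langle p_1^2\rangle .$$

Relation (6) gives $x^2\langle1\rangle=xF_1-\gamma^2t/2$. Using (A2) for the other two terms, we get

$$L=xF_1+xr^2\partial_xt+\tfrac12\gamma^2r\,\partial_rt=xF_1+xr^2\frac{dt}{dx}\Big|_\nu ,$$

because $dr/dx=\gamma^2/2xr$ at fixed $\nu$. Integration from $x$ to infinity gives $t=T$. Then $N=L-T=\langle m^2\rangle$.

**The function $D$.** Fix $Q^2$ and a shell with $k>0$. Define

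$$\ell=\frac{Ex+Q^2/4}{r},\qquad \ell_0=\frac Q2\sqrt{\frac{Q^2}4+m^2},\qquad \tau=r(\ell-\ell_0).$$

Direct calculation gives

$$\frac{d\ell}{dx}=-\frac{p_1}{r^2},\qquad \ell^2=\ell_0^2+\frac{Q^2p_T^2}{4}.$$

Thus $\tau\ge0$ on the interval where the shell contributes, and $\tau=0$ at both of its ends. Consequently, for every $x>0$,

$$\int_x^\infty K_{E,k}\,\frac{p_1}{r}\,dy=K_{E,k}\,\tau .$$

Now integrate (A5) and use $\alpha-cE=m(E\beta-m\alpha)/k^2$. The result is

$$D=\langle mh\rangle,\qquad h=x\beta-\tau\,\frac{E\beta-m\alpha}{k^2}. \tag{E1}$$

Static shells have $g_2=0$, and (E1) holds for them with $h=x\beta$.

A massive shell does not contribute near $x=0$, so $D=g_T=0$ there. A massless shell has $D=0$ everywhere and bounded $g_T$. In both cases the limit $x\to0$ of (18) gives $\int_0^\infty g_2\,dx=0$. Summing over shells proves (22).

**The inequality.** By (6) and (7),

$$F_+=\langle\rho\rangle,\qquad \rho=\frac{x(1+\alpha)}2+\frac{xp_T^2}{Q^2}-\frac{cp_T^2}{2}.$$

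We shall show that on every contributing shell

$$h^2\le x\rho . \tag{E2}$$

The Cauchy–Schwarz inequality then gives $D^2\le\langle m^2\rangle\langle h^2\rangle\le xNF_+$. The inequality $F_+\le F_1$ is the positivity of the cross section for the opposite photon helicity.

For a static shell, (E2) reads $\alpha^2\le(1+\alpha)/2$. This is true because (4) gives $-1/3\le\alpha\le1$.

Let $k>0$. Both $h$ and $\rho$ are affine in $(\alpha,\beta)$, so $h^2-x\rho$ is convex. It is enough to check the three vertices of the triangle (4). Inequality (E2) is homogeneous in $x,E,k,m,Q$, so we may rescale to $Q=2$. Then

$$r^2=1+x^2,\qquad \ell_0^2=1+m^2,\qquad \tau=1+Ex-r\ell_0,\qquad p_T^2=\frac{\tau(\tau+2r\ell_0)}{r^2}.$$

*Vertices $(1,\pm1)$.* Put $\mu=\beta m$. Then $c=1/(E+\mu)$ and $h=\beta[x-\tau/(E+\mu)]$. Write $x=\sinh\varphi$ and $\mu=\sinh(\psi-\varphi)$, and define

$$v=\frac xr<1,\qquad a=x(E+\mu)>0,\qquad C=a-\tau=\cosh\psi-1\ge0 .$$

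Since $\ell_0/r=\cosh\psi-v\sinh\psi$,

$$\begin{aligned}(E+\mu)^2(x\rho-h^2)&=a^2-C^2+\tfrac14a(a-2)p_T^2\\ &=\frac\tau4\Big\{4(a+C)-a(2-a)\big[(a-C)(1-v^2)+2+2C-2v\sinh\psi\big]\Big\}\\ &=\frac\tau4\Big\{2\Big[va\cosh\frac\psi2+(2-a)\sinh\frac\psi2\Big]^2+(1-v^2)\,a\,(a^2+2C)\Big\}\ge0 .\end{aligned}$$

The last equality is checked by comparing the coefficients of $1$, $v$ and $v^2$, using $2\sinh^2(\psi/2)=C$ and $2\cosh^2(\psi/2)=2+C$.

*Vertex $(-1,0)$.* Here

$$h=-\frac{m\tau}{k^2},\qquad x\rho=\frac{p_T^2\,(x^2k^2+2xE)}{4k^2}.$$

From $r\ell_0\ge1+xm$ we get $\tau\le x(E-m)$, and hence $2m\tau\le xk^2$. From $\tau=rp_T^2/(\ell+\ell_0)$ we get $2m\tau\le p_T^2\,rm/\ell_0$. Multiplying the two estimates,

$$4m^2\tau^2\le k^2p_T^2\,\frac{xrm}{\ell_0}.$$

If $m\ge x$ then $r\le\ell_0$, and if $m\le x$ then $m/\ell_0\le x/r$. In both cases $xrm/\ell_0\le x^2+m^2$. Finally,

$$x^2k^2+2xE-(x^2+m^2)=r^2p_T^2\ge0 .$$

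Therefore $4m^2\tau^2\le k^2p_T^2(x^2k^2+2xE)$, which is (E2).

**Sharpness.** Fix $0<x<1$ and $Q^2>1$. Take one shell with mass $0<m<x$ and $(\alpha,\beta)=(1,1)$, and one massless shell with $(\alpha,\beta)=(-1,0)$. Let $E+rk$ decrease to $x$ for both, so that $p_T\to0$ and $\tau\to0$. The condition $E+k\le1$ holds near the limit. If the two shells contribute $u_1$ and $u_2$ to $\langle1\rangle$, then in the limit

$$F_1=x(u_1+u_2),\qquad F_+=xu_1,\qquad N=m^2u_1,\qquad D=mxu_1 .$$

This gives equality in (21). The parameters $u_1>0$, $u_2\ge0$ and $m$ can be chosen to give any values with $0<F_+\le F_1$ and $0<N<xF_+$.
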